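\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\chh}{\operatorname{Ch}}
\newcommand{\kdiv}{\operatorname{KDiv}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Families of divisors and the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
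We prove that Koll\'ar's moduli space of K-flat divisors is the quotient of a Hilbert functor by the relation that ignores embedded and lower dimensional components. This holds over every Noetherian base and after every base change. As a consequence, K-flatness is the only moduli theory of divisors that has its basic formal properties.
\end{abstract}
\maketitle
\tableofcontents

A moduli theory of divisors that disregards embedded points can be approached from two sides.
\begin{itemize}
\item From above: impose a condition that every reasonable family should satisfy, and prove that it is representable.
\item From below: start with flat families, discard their embedded points, and add only what representability forces on us.
\end{itemize}

Koll\'ar takes the first approach in \cite{Kol19} and \cite[Chap.7]{Kol23}. His condition is K-flatness, and his main theorem says that it is representable. He hopes that the resulting theory is optimal, but leaves open the possibility that it has too many infinitesimal deformations and should be replaced by a smaller one; see the discussion after \cite[11]{Kol19}. We strengthen his theorem by showing that the second approach leads to the very same scheme, nilpotents included.

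\begin{defn}[K-flat divisors]\label{K.defn}
All base schemes are Noetherian. Let $X\subset\p^N_S$ be a closed subscheme, flat over $S$, with $S_2$ fibers of pure dimension $n$. Set $d:=n-1$. A closed subset of $\p^N_S$ is {\it small} if its fibers have dimension $<d$.

A closed subscheme $D\subset X$ is a {\it relative Mumford divisor} if, for some small $V$, it is the closure of a relative Cartier divisor on $X\setminus V$ that lies in the smooth locus of $X\to S$. For $T\to S$, its pull-back $D_T$ is the closure of the pull-back of $D\setminus V$.

The divisor $D$ is {\it K-flat} if, whenever $T$ is local with infinite residue field, the push-forward of $D_T$ by every finite morphism $X_T\to\p^n_T$ is relative Cartier. By \cite[4]{Kol19} or \cite[7.3]{Kol23}, K-flat divisors of degree $e$ are represented by a separated $S$-scheme of finite type $\kdiv_e(X/S)$.
\end{defn}

\begin{defn}[H-flat divisors]\label{H.defn}
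A relative Mumford divisor $D\subset X_T$ is {\it H-flat} if there is a closed subscheme $Y\subset\p^N_T$, flat over $T$, that agrees with $D$ outside a small set. (H stands for Hilbert.)

Let $HDiv_e(X/S)$ be the functor of H-flat divisors of degree $e$. It is obtained from the Hilbert functor of $\p^N$ by keeping those families that are Mumford divisors on $X$ up to a small set, and identifying two of them if they agree outside a small set. H-flat divisors are K-flat (\ref{known}.3), but $HDiv_e(X/S)$ need not be representable (\ref{example}).
\end{defn}

The main result is the following.

\begin{thm}\label{main.thm}
$\kdiv_e(X/S)$ universally corepresents $HDiv_e(X/S)$. That is, for every $T\to\kdiv_e(X/S)$ and every scheme $M$, each morphism of functors
$$
HDiv_e(X/S)\times_{\kdiv_e(X/S)}T\to M
$$
extends uniquely to a morphism $T\to M$.

Moreover, $\kdiv_e(X/S)$ is the smallest representable functor of relative Mumford divisors on $X$ that contains $HDiv_e(X/S)$.
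\end{thm}

It rests on a flattening theorem that loses no nilpotents. Recall that $q:T'\to T$ is {\it schematically dominant} if $\o_T\to q_*\o_{T'}$ is injective.

\begin{thm}\label{flat.thm}
For a relative Mumford divisor $D\subset X_T$ the following are equivalent.
\begin{enumerate}
\item $D$ is K-flat.
\item $D_{T'}$ is H-flat for some projective, schematically dominant $T'\to T$.
\end{enumerate}
If these hold and $T=\spec A$ is local Artin, then one can take $T'=\spec B$, where $B$ is a finite, local $A$-algebra that contains $A$ as a direct summand. If the residue characteristic is positive, $B$ can be chosen free over $A$.
\end{thm}

The last part is sharp in characteristic 0. There, by (\ref{example}), a base change is needed and it cannot always be chosen flat.

\subsection*{Uniqueness of K-flatness}{\ }

Theorem~\ref{main.thm} confirms Koll\'ar's hope in the following form.

\begin{cor}\label{unique.cor}
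Suppose that, for every $X\to S$ as in (\ref{K.defn}), certain relative Mumford divisors are called good, and that the following hold.
\begin{enumerate}
\item Good divisors are preserved by base change and represented by a scheme.
\item $D$ is good if it agrees, outside a small set, with a flat subscheme of $X$.
\item If $D\subset\p^N_S$ is a relative Mumford divisor on both $X$ and $X'$, then it is good on $X$ iff it is good on $X'$.
\end{enumerate}
Then every K-flat divisor is good. Assume in addition that
\begin{enumerate}\setcounter{enumi}{3}
\item good divisors are preserved by finite push-forwards to $\p^n_S$, and
\item good divisors on $\p^n_S$ are relative Cartier.
\end{enumerate}
Then good is equivalent to K-flat.
\end{cor}

K-flatness has all 5 properties, by \cite[3--5, 8, 9]{Kol19} and (\ref{known}.3).

Along the way we find the local structure of K-flat families. Let $\chh_m$ denote the Cayley-Chow hypersurface for the $m$th Veronese embedding.

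\begin{thm}\label{ci.thm}
Let $A$ be a local ring with infinite residue field. A relative Mumford divisor $D\subset X_A$ is K-flat iff there are at most $2^{N-n}$ flat complete intersections $Y_i\subset\p^N_A$ of relative dimension $d$, and signs $n_i=\pm1$, such that
$$
\chh_m(D)=\textstyle\sum_i n_i\chh_m(Y_i)\qtq{for every} m\geq 1.
$$
\end{thm}

\subsection*{Earlier work and a remaining question}{\ }

\begin{say}[Earlier work]
The passage from flat families to Chow forms over arbitrary bases is due to Mumford, Fogarty and Knudsen \cite{Fog69, KM76}. For reduced $T$, (\ref{flat.thm}.2) is classical: one takes the closure of the generic points in the Hilbert scheme. Such flattenings underlie the relative cycles of \cite{SV00}, but they give no information over Artin rings. For non-reduced bases, K-flat implies flat where $X\to S$ is smooth \cite[5]{Kol19}, and families of normal cycles are flat in characteristic 0 \cite[Paper IV]{Ryd08}.

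The proofs use several known ideas. The geometry behind (\ref{ci.thm}) is Cayley's description of a space curve by a cone and a monoid. The study of infinitesimal cycles by K-theory and local cohomology goes back to Bloch and Green--Griffiths \cite{Blo75, GG05}; see \cite{Yan16} for the use of auxiliary components to remove obstructions. The extensions $B$ in characteristic 0 are those of Gabber, as presented in \cite{MS20}. In Section~\ref{flat.sec} we use Thomason's extension theorem, a Koszul complex argument in the spirit of \cite{RS03}, and Bourbaki sequences.
\end{say}

\begin{say}[Where the flat family lives]
The flat subscheme $Y$ that we construct over an Artin ring lies on an auxiliary complete intersection $X'$ of dimension $n$. Its lower dimensional part need not lie on $X$. I do not know whether one can always arrange that $Y\subset X$, which would make (\ref{unique.cor}.3) unnecessary.
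\end{say}

\begin{say}[Description of the sections]
Section~\ref{chow.sec} sets up a calculus of Chow divisors, which gives (\ref{ci.thm}) in Section~\ref{monoid.sec}. In Section~\ref{null.sec} we show that, after a base change, the equality of Chow divisors becomes an equality in a Grothendieck group. Section~\ref{flat.sec} turns this into a flat subscheme. The main results are proved in Section~\ref{main.sec}, and Section~\ref{ex.sec} contains the example.
\end{say}

\section{Chow divisors}\label{chow.sec}

Set $c:=N-d$. If $d\leq 0$ or $c=1$ then K-flat divisors are flat, so we assume from now on that $d\geq1$ and $c\geq2$. (Theorem~\ref{ci.thm} is clear for $c=1$; for $d=0$ see the end of Section~\ref{monoid.sec}.)

\begin{say}[Known results]\label{known}
For ${\mathbf m}=(m_0,\dots,m_d)$ set $P_{\mathbf m}:=\prod_i|\o_{\p^N}(m_i)|$; we write $P_m$ if all $m_i$ equal $m$. Let $F$ be a coherent sheaf on $\p^N_T$ that, outside a small set, is flat with CM fibers of pure dimension $d$. Pull it back to the incidence variety $(s_0=\cdots=s_d=0)\subset\p^N\times P_{\mathbf m}$, and push it forward to $P_{\mathbf m}$. The divisorial support of the result is the {\it Chow divisor} $\chh_{\mathbf m}(F)$; see \cite[60]{Kol19}. We use the following facts.
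\begin{enumerate}
\item $\chh_{\mathbf m}(F)$ is unchanged if we alter $F$ along a small set, and it commutes with base change \cite[48]{Kol19}.
\item $D$ is K-flat iff $\chh_m(D):=\chh_m(\o_D)$ is relative Cartier for every $m$ \cite[55, 61]{Kol19}.
\item If $F$ is flat then $\chh_m(F)$ is relative Cartier \cite{Fog69, KM76}. Thus H-flat implies K-flat.
\item Given $D\subset X_T$, there is a closed subscheme $T^K\subset T$ such that $D_{T'}$ is K-flat iff $T'\to T$ factors through $T^K$. (It is a monomorphism by \cite[92]{Kol19} and contains $\operatorname{red}T$ by \cite[58]{Kol19}, so it is closed.)
\item A divisor on a smooth $T$-scheme that is relative Cartier outside a subset of fiberwise codimension $\geq3$ is relative Cartier \cite[22]{Kol19}.
\end{enumerate}
\end{say}

In the rest of this section $A$ is a local Artin ring with infinite residue field $k$.

\begin{defn}[Classes]\label{class.defn}
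For $\eta\in\p^N_A$ let $G_\eta$ be the Grothendieck group of $A$-flat $\o_\eta$-modules of finite length. An {\it $r$-dimensional class} is an element of $\oplus_{\dim\bar\eta=r}G_\eta$.

We write a class as $\xi=\sum n_i[F_i]$, where the $F_i$ are coherent sheaves on an $r$-dimensional subscheme $Y\subset\p^N_A$. Outside a closed subset $V\subset Y$ of dimension $<r$, they are flat with CM fiber of pure dimension $r$. We call $V$ the {\it bad set}, and always choose it to contain a hypersurface section of $Y$.
\end{defn}

\begin{defn}[Tests]\label{test.defn}
Let $T$ be a flat $A$-scheme such that $T_k$ is regular and irreducible. A {\it divisor} on $T$ is an element of $\oplus_t\operatorname{Frac}(\o_t)^*/\o_t^*$, where $t$ runs through the points of codimension 1. Since $T$ is CM, Cartier divisors form a subgroup. Locally every divisor becomes effective after adding a principal one, so (\ref{known}.5) applies to these divisors if $T$ is smooth.

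Let $F_i,Y,V$ be as in (\ref{class.defn}). A {\it test} is a closed subscheme $Z\subset Y_T$, locally defined by $r+1$ equations, such that the image of $Z$ in $T$ has codimension $\geq1$, and the image of $Z\cap V_T$ has codimension $\geq2$. Let $T^\circ$ be the complement of the latter image.

Over $T^\circ$ the scheme $Z$ is finite, since it misses a hypersurface. By a dimension count, its equations form a regular sequence on the CM sheaf $(F_i)_{T_k}$ there. So the push-forward of $F_i\otimes\o_Z$ to $T^\circ$ is $A$-flat, with CM fiber of codimension 1. Locally it is therefore the cokernel of an injective square matrix. The determinant, that is, the Fitting ideal, defines a divisor $\langle F_i,Z\rangle$ on $T$, which is Cartier on $T^\circ$. It is additive in exact sequences of such sheaves, and also when one of the equations is written as a product. Set $\langle\xi,Z\rangle:=\sum n_i\langle F_i,Z\rangle$.

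The universal test $(s_0=\cdots=s_r=0)$ over $P_{\mathbf m}$ gives $\chh_{\mathbf m}(\xi)$. Assume that a test $Z$ is its pull-back by $\tau:T\to P_{\mathbf m}$. Then $\tau(T^\circ)\subset P_{\mathbf m}^\circ$, and Fitting ideals commute with base change. Hence
$$
\langle\xi,Z\rangle=\tau^*\chh_{\mathbf m}(\xi)\qtq{if $\chh_{\mathbf m}(\xi)$ is Cartier.}
\eqno{(\ref{test.defn}.1)}
$$

We say that $\xi$ is {\it K-flat} if every $\chh_m(\xi)$ is Cartier, and {\it null} if every $\chh_m(\xi)$ is zero. We write $\xi\equiv\xi'$ if $\xi-\xi'$ is null. Different points $\eta$ contribute to different prime divisors of $P_m$, so $\xi$ is null iff each of its components $\xi_\eta\in G_\eta$ is.
\end{defn}

\begin{lem}\label{test.lem}
Let $T$ be local, and $Z$ a test that is finite over $T$ and has only one closed point. If $\xi$ is K-flat (resp.\ null), then $\langle\xi,Z\rangle$ is Cartier (resp.\ zero).
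\end{lem}

Proof. Let $z\in Z$ and $t\in T$ be the closed points, and $I\subset\o_{Y_T}$ the ideal of $Z$. For $m\gg1$, $I(m)$ is generated by forms of degree $m$. Take $r+1$ general ones; note that $k(t)$ is infinite. They generate $I_z$, since it has $r+1$ generators. They have no other common zero on $Y_t$, since $\dim Y_t=r$. So they define $Z$, and (\ref{test.defn}.1) applies. \qed
\medskip

Pulling back by the projection $\p^{N+1}\dasharrow\p^N$ from a point, we get the {\it cones} $CY$, $CV$, $CF_i$ and $C\xi$. The vertex lies in the bad set $CV$, so it does not matter how $CF_i$ is extended across it.

\begin{lem}\label{cone.lem}
Let $\xi$ be a K-flat (resp.\ null) class of dimension $d$. Then $\chh_{\mathbf m}(C\xi)$ is Cartier (resp.\ zero) for every ${\mathbf m}=(m_0,\dots,m_{d+1})$.
\end{lem}

Proof. Let $W$ be a $(d+1)$-dimensional component of $CY$, or a $d$-dimensional component of $CV$. Let $t\in P_{\mathbf m}$ be the generic tuple of forms vanishing at the generic point $w$ of $W$. These $t$ include all codimension 1 points where $\chh_{\mathbf m}(C\xi)$ may be nonzero, and all codimension 2 points outside $P_{\mathbf m}^\circ$. By (\ref{known}.5), it is enough to work over $T:=\spec\o_t$. Let $Z\subset CY_T$ be the universal test.

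The point $w$ is not the vertex, and the forms vanishing at $w$ have no other base point. So $s_0,\dots,s_{d+1}$ have only one common zero on the geometric fiber of $CY_T$ over $t$. Furthermore, $(s_0=0)$ is transversal to the ruling at that point, so
$$
Y':=CY_T\cap(s_0=0)\to Y_T
$$
is \'etale there. Thus $Z$ is finite over $T$, and $Z\to Y_T$ is a closed embedding on the geometric closed fiber. By Nakayama's lemma it is a closed embedding; let $Z'$ be its image.

A section of an \'etale morphism is open, so the preimage of $Z'$ in $Y'$ agrees with $Z$ near its closed point. It is therefore defined by $d+1$ equations, and so is $Z'$ by faithful flatness. Hence $Z'$ is a test and $\langle C\xi,Z\rangle=\langle\xi,Z'\rangle$. Now use (\ref{test.lem}). \qed

\section{Cones and monoids}\label{monoid.sec}

We recover $D$ from a projection to $\p^{d+1}$ one coordinate at a time. Each step creates extra components, which are cones. The next lemma says that K-flatness makes them cancel.

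\begin{lem}\label{monoid.lem}
Let $A$ be local Artin with infinite residue field, and $p:\p^j_A\dasharrow\p^{j-1}_A$ the projection $({\mathbf x}{:}z)\mapsto{\mathbf x}$. Let $F$ be a sheaf on $\p^j_A$ as in (\ref{class.defn}), whose support has pure dimension $d$ and misses the center of $p$. Assume that
\begin{enumerate}
\item $[F]$ is K-flat,
\item $[p_*F]\equiv\sum n_i[Y_i]$, where the $Y_i$ are flat complete intersections, and
\item $(gz-h)F=0$, where $g,h\in A[{\mathbf x}]$ are forms, $\deg g\geq 1$, and $g$ vanishes on no component of $p(\supp F)$ or of the $Y_i$.
\end{enumerate}
Then
$$
[F]\equiv\textstyle\sum_i n_i\bigl([CY_i\cap(gz=h)]-[CY_i\cap(g=0)]\bigr).
$$
\end{lem}

Proof. Rename $z$ to $z'$, and form the cone $CF$ in $\p^{j+1}$, with coordinates $({\mathbf x}{:}z'{:}z)$. The projection to $({\mathbf x}{:}z)$ is finite on its support, and pushes $CF$ forward to $C(p_*F)$. Let $V\subset\p^{j-1}$ be a bad set for $p_*F$ and the $Y_i$. We use its preimages as bad sets upstairs.

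Fix $m$, and let $s_0,\dots,s_d$ be the universal forms of degree $m$ in $({\mathbf x},z)$, parametrized by $P_m$. Let $L$ be the localization of ${\mathbb A}^1_A$ at the origin. Call a family of forms $G_t$ over $L$ {\it proper} if $G_0$ vanishes on no $(d+1)$-dimensional component of the cones in question, and the generic member vanishes on no $d$-dimensional component of the bad set. In this case $(G_t=s_0=\cdots=s_d=0)$ is a test over $L\times P_m$. Indeed, meeting the bad set has codimension $\geq2$ in the generic fiber over $L$, and codimension $\geq1$ in the special fiber. Write $\langle CF,G_t\rangle$ for the resulting divisor.

If $G_t$ does not involve $z'$, we may replace $CF$ by $C(p_*F)$. Then (2), (\ref{cone.lem}) and (\ref{test.defn}.1) give that
$$
\langle CF,G_t\rangle=\textstyle\sum_i n_i\chh_m\bigl(CY_i\cap(G_t=0)\bigr).
\eqno{(\ref{monoid.lem}.4)}
$$
The schemes on the right are flat over $L$.

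Choose forms $a,b\in A[{\mathbf x}]$, of degrees $\deg g$ and $\deg g+1$, that vanish on no component of $V$. Set
$$
G:=(g+\lambda a)(z-z')+\mu b,
$$
where $(\lambda,\mu)$ varies in the localization $L_2$ of ${\mathbb A}^2_A$ at the origin. By (1) and (\ref{cone.lem}), the Chow divisors of $CF$ are Cartier. Pulling back by $(G,s_0,\dots,s_d)$ we get a divisor $\Delta$ on $L_2\times P_m$. It is relative Cartier over $L_2$, since $g(z-z')$ vanishes on no component of $\supp CF$.

We restrict $\Delta$ to the two axes, on both of which $G$ is proper. For $\lambda=0$, the form $G$ acts on $CF$ as $gz-h+\mu b$ by (3). For $\mu=0$ it is a product, and $(z=z')$ cuts out $F$ from $CF$. Thus (\ref{test.defn}.1) and (\ref{monoid.lem}.4) give that
\begin{align*}
\Delta|_{\lambda=0}&=\textstyle\sum_i n_i\chh_m\bigl(CY_i\cap(gz-h+\mu b=0)\bigr),\\
\Delta|_{\mu=0}&=\textstyle\sum_i n_i\chh_m\bigl(CY_i\cap(g+\lambda a=0)\bigr)+\chh_m(F).
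\end{align*}
All terms are relative Cartier. Setting $\lambda=\mu=0$ gives the claim. \qed

\begin{say}[Proof of (\ref{ci.thm})]
The condition is sufficient by (\ref{known}.2--3). Conversely, let $D$ be K-flat. Its geometric closed fiber has embedding dimension $\leq d+1$ at general points. So, in general coordinates, the projections $p_j=(x_0{:}\cdots{:}x_j):D\to\p^j_A$ are finite for $j\geq d+1$, and they are closed embeddings over the complement of a small set. Set $F_j:=(p_j)_*\o_D$. Over every Artin quotient of $A$, the class $[F_j]$ is K-flat by (\ref{test.defn}.1).

We prove the claim for $F_j$, with $2^{j-d-1}$ terms, by induction on $j$. The divisorial support of $F_{d+1}$ is a flat hypersurface by K-flatness, and $F_{d+1}$ is its structure sheaf outside a small set.

For the inductive step, note that the cokernel of $\o_{\p^{j-1}}\to F_{j-1}$ has small support. Let $g$ be a general form of large degree in its annihilator. Then $gx_j=h$ holds on $D$ for some form $h(x_0,\dots,x_{j-1})$, and $g$ satisfies (\ref{monoid.lem}.3). Now (\ref{monoid.lem}) gives the required equality of relative Cartier divisors over every Artin quotient of $A$, hence over $A$.

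Finally, if $d=0$ then small sets are empty, so $D$ is the graph of functions $h_j/g$ on a divisor $(f=0)\subset\p^1_A$, where $g$ is coprime to $f$. Here the cycles $CY_i\cap(gz=h)$ can be avoided altogether: for $l\gg1$ choose $h'_j(x_0,x_1)$ and a linear form $\ell$ that is nowhere zero on $(f=0)$, such that $\ell^{\,l-1}x_j=h'_j$ on $D$. The inductive step is then (\ref{monoid.lem}) with $V=\emptyset$. Its proof goes through with the vertex as the bad set, provided (\ref{cone.lem}) holds for $d=0$. The null case of (\ref{cone.lem}) only involves the generic points of $CY$, so it is proved as before. The K-flat case holds by (\ref{known}.3), since the cone over a flat sheaf of dimension 0 has a flat extension across the vertex, namely the sheaf associated to $\oplus_{i\geq0}H^0(F(i))\otimes A[z]$. \qed
\end{say}

\section{Null classes}\label{null.sec}

In this section $(A,\m,k)$ is a local Artin ring with $k$ algebraically closed. Let $\eta\in\p^N_A$ be a point of dimension $d$, with local ring $R$ and residue field $K$. Thus $\dim R=c$.

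A finite, local $A$-algebra $B$ is {\it admissible} if it contains $A$ as a direct summand and, in case $\operatorname{char}k>0$, it is free over $A$. Composites and tensor products of admissible extensions are admissible. Our aim is the following.

\begin{prop}\label{null.prop}
Let $\xi\in G_\eta$ be a linear combination of classes $[R/(f_1,\dots,f_c)]$. If $\xi$ is null, then $\xi_B=0$ for some admissible $B$.
\end{prop}

\subsection*{Symbols}{\ }

Let $O$ be a local ring with infinite residue field. Its Milnor K-ring is anticommutative, $\{x,x\}=\{-1,x\}$ and $K^M_2(O)=K_2(O)$; see \cite{Ker09, Wei13}. If $1-ab$ is a unit, we have the Dennis--Stein symbol $\langle a,b\rangle\in K_2(O)$. It equals $\{1-ab,b\}$ if $b$ is a unit, and by \cite[III.5.11]{Wei13}
\begin{gather*}
\langle a,b\rangle=-\langle b,a\rangle,\qquad
\langle a,b\rangle+\langle a,b'\rangle=\langle a,b+b'-abb'\rangle,\\
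\langle a,bb'\rangle=\langle ab,b'\rangle+\langle ab',b\rangle.
\end{gather*}

\begin{lem}\label{kill.lem}
For $a\in\m$ and $m\geq1$ there is an admissible $B$ such that $\{1-ab^m,b\}=0$ for every unit $b$ of every local $B$-algebra.
\end{lem}

Proof. Over the splitting algebra of $t^m-a$, which is free and local, we have $1-ab^m=\prod(1-a_ib)$ with $a_i$ nilpotent. So we may assume that $m=1$. Choose $r$ such that $a^r=0$.

Assume first that $\operatorname{char}k=p>0$. Let $q$ be a power of $p$ such that $\binom qj=0$ in $A$ for $1\leq j\leq r$. Set $B:=A[\alpha]/(\alpha^q-a)$. The above relations give that
$$
\langle a,b\rangle=q\langle\alpha,\alpha^{q-1}b\rangle
=\Bigl\langle\alpha,\ \textstyle\sum_{j\geq1}(-1)^{j-1}\binom qj\alpha^{qj-1}b^j\Bigr\rangle=\langle\alpha,0\rangle=0.
$$

In characteristic 0 we follow Gabber; see \cite[Sec.2]{MS20}. The polynomial $\phi=x^2y^2+x^5+y^5$ satisfies $\phi\neq0$, $\phi^2=0$ and $\dd\phi=0$ in the Artin ring $\q[[x,y]]/(\phi_x,\phi_y)$. Let $B_0$ be the tensor product of $r-1$ copies of this ring, and $a_0$ the sum of the copies of $\phi$. Then $t\mapsto a_0$ embeds $\q[t]/(t^r)$ into $B_0$. The embedding splits since $\q[t]/(t^r)$ is self-injective. So $B:=A\otimes_{\q[t]/(t^r)}B_0$ is admissible, where $t$ acts on $A$ as $a$.

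Our symbol comes from a local ring $O$ of $B_0[b^{\pm1}]$. Let $J$ be its nilradical. By Bloch's theorem \cite[0.1]{Blo75} (see also \cite{GT18}), the map $\{1+x,b\}\mapsto\log(1+x)\dlog b$ embeds $K_2(O,J)$ into $\Omega^1_O/\dd J$. Since $\dd a_0=0$, we have
$$
\log(1-a_0b)\dlog b=-\dd\bigl(\textstyle\sum_{j\geq 1}a_0^jb^j/j^2\bigr)\in\dd J.\qed
$$

\begin{say}[Cohomology with supports]\label{coh.say}
For an abelian sheaf ${\mathcal F}$ on $U:=\spec R$, set $\HH({\mathcal F}):=H^c_\eta(U,{\mathcal F})$. This is the top cohomology, so $\HH$ is right exact. It also commutes with filtered colimits. If $f_1,\dots,f_c$ is a system of parameters, a section $\sigma$ of ${\mathcal F}$ over $(f_1\cdots f_c\neq0)$ has a \v Cech class $[\sigma]\in\HH({\mathcal F})$.

An $R$-module of finite length is $A$-flat iff it has finite projective dimension. So $G_\eta=K_0(U\mbox{ on }\eta)$ by \cite[Prop.2]{RS03}. Let $\KK_A$ be the sheaf $K^M_c(\o_U)$. The edge map of the descent spectral sequence $H^i_\eta(U,K_j)\Rightarrow K_{j-i}(U\mbox{ on }\eta)$ of \cite[10.3]{TT90} gives a homomorphism $\rho:\HH(\KK_A)\to G_\eta$, natural in $A$. With a suitable choice of sign,
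$$
\rho\bigl[\{f_1,\dots,f_c\}\bigr]=[R/(f_1,\dots,f_c)].
\eqno{(\ref{coh.say}.1)}
$$
Indeed, the Koszul complex of $f_i$ is the boundary of $f_i\in K_1(R[f_i^{-1}])$, and the spectral sequence is compatible with products. If $A=k$ then $\HH(\KK_k)\cong{\mathbb Z}$ by the Gersten resolution \cite{Ker09}, so $\rho$ is an isomorphism onto $G_\eta\cong{\mathbb Z}$.

Let ${\mathcal N}_A\subset\KK_A$ be generated by the symbols $\{1-ab^m,b,x_3,\dots,x_c\}$, where $a\in\m$ and $m\geq1$. Set $\bar\KK_A:=\KK_A/{\mathcal N}_A$. Let $B$ run through the finite tensor products of the algebras given by (\ref{kill.lem}). These extensions do not change the topological space $U$, and ${\mathcal N}_A\to\varinjlim\KK_B$ is zero. This shows the following.
\medskip

{\it Claim \ref{coh.say}.2.} Each element of $\ker\bigl[\HH(\KK_A)\to\HH(\bar\KK_A)\bigr]$ vanishes in $\HH(\KK_B)$ for some admissible $B$. \qed
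\end{say}

Write $\Omega^i:=\Omega^i_{U_k/k}$. Let ${\mathcal B}\subset\Omega^{c-1}$ be the abelian subsheaf generated by the forms $b^m\dlog b\wedge\dlog x_3\wedge\cdots\wedge\dlog x_c$, where $b,x_i$ are units and $m\geq1$. It contains $\dd\Omega^{c-2}$, since the local rings are additively generated by units.

\begin{lem}\label{exact.lem}
Let $0\neq\epsilon\in\m$ satisfy $\epsilon\m=0$. There is an exact sequence
$$
\Omega^{c-1}/{\mathcal B}\stackrel{\iota}{\longrightarrow}\bar\KK_A\to\bar\KK_{A/(\epsilon)}\to0,
$$
where $\iota(h\dlog x_2\wedge\cdots\wedge\dlog x_c)=\{1+\epsilon h,x_2,\dots,x_c\}$.
\end{lem}

Proof. Let $O$ be a local ring of $U$. Units, Steinberg relations and the generators of ${\mathcal N}$ lift from $O/(\epsilon)$ to $O$. So the kernel is generated by the symbols $\{1+\epsilon h,x_2,\dots,x_c\}$, and we only need to show that $\iota$ is well defined.

Work in $K_2(O)$ modulo the symbols $\{1-ab,b\}$, $a\in\m$. Then $\langle a,b\rangle=0$ for $a\in\m$ and every $b\in O$. Indeed, if $b$ is not a unit then $b'=(b-1)/(1-a)$ is, and $\langle a,b\rangle=\langle a,1\rangle+\langle a,b'\rangle$.

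Set $(h,x):=\langle\epsilon h,x\rangle$. Then $(h,x)+(x,h)=\langle\epsilon,hx\rangle=0$. So $(h,x)$ depends only on $h$ and $x$ modulo $\m$, and it vanishes for $x\in A$. The remaining two relations now say that it is biadditive and that $(h,xy)=(hx,y)+(hy,x)$. Hence $h\,\dd x\mapsto-(h,x)$ is well defined on $\Omega^1_{O_k/k}$, and it sends $h\dlog x$ to $\{1+\epsilon h,x\}$.

Thus $\{1+\epsilon h,x_2,\dots,x_c\}$ respects the relations of $\Omega^1$ in each variable $x_i$. It is alternating in the $x_i$, since $\{x,x\}=\{-1,x\}$ and $\dlog(-1)=0$. So it is defined on $\Omega^{c-1}$, and it kills ${\mathcal B}$ by the definition of ${\mathcal N}_A$. \qed

\subsection*{Residues}{\ }

\begin{lem}\label{gen.lem}
The group $\HH(\Omega^{c-1})$ is generated by the classes
$$
\bigl[\tfrac h{f_1}\dlog f_2\wedge\cdots\wedge\dlog f_c\bigr],
$$
where $h\in R_k$ and $f_1,\dots,f_c$ is a system of parameters.
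\end{lem}

Proof. These classes generate an $R_k$-submodule $\Gamma$. Fix the $f_i$ and $x_2,\dots,x_c\in R_k$, and set $w_j:=f_1^2/f_j$. Consider the systems of parameters $f_1^{2c-1},f'_2,\dots,f'_c$, where $f'_j$ is either $f_j$ or $f_j+x_jf_1^2$. By the transformation law, their \v Cech classes are computed by expanding $1/f'_j$ in powers of $f_1$. Taking the alternating sum, we see that $\Gamma$ contains
$$
\bigl[f_1^{1-2c}\textstyle\bigwedge_j\dlog(1+x_jw_j)\bigr]=
\bigl[f_1^{1-2c}\bigwedge_j\dd(x_jw_j)\bigr].
$$
Equality holds since $\bigwedge_j\dd(x_jw_j)$ is divisible by $f_1^{2c-3}$, so the higher terms have no pole along $f_1$. We may replace any $x_j$ by 1, and $w_j\dd x_j=\dd(x_jw_j)-x_j\dd w_j$. Hence $\Gamma$ contains
$$
\bigl[f_1^{1-2c}\textstyle\bigwedge_jw_j\dd x_j\bigr]=
\bigl[\dd x_2\wedge\cdots\wedge\dd x_c/(f_1\cdots f_c)\bigr].
$$
These classes generate $\HH(\Omega^{c-1})$ as a module. \qed

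\begin{say}[Characteristic polynomials]\label{char.say}
Let $u=(u_1,\dots,u_d)$ be elements of $R$ that give a separating transcendence basis of $K/k$. Then $R$ is an algebra over the localization $A(u)$ of $A[u]$ at its minimal prime. By Hensel's lemma $\hat R=\Lambda[[y_1,\dots,y_c]]$, where $\Lambda$ is the finite, \'etale, local $A(u)$-algebra with residue field $K$. An $A$-flat $R$-module of finite length is $\Lambda$-free. So, for $v\in R$ and $\xi\in G_\eta$, we have
$$
\chi_{u,v}(\xi):=\det\nolimits_\Lambda(\tau-v\mid\xi),
$$
a quotient of monic polynomials in $\tau$. It commutes with admissible extensions and with quotients of $A$.
\medskip

{\it Claim \ref{char.say}.1.} If $\xi$ is null then $\chi_{u,v}(\xi)=1$ for all $u,v$.
\medskip

Proof. Let $Y$ be as in (\ref{class.defn}), and $T$ the spectrum of the localization of $\Lambda[\tau]$ at $\tau=v(\eta)$. Map $Z:=\spec\o_{Y,\eta}$ to $T$ using $\Lambda\subset\hat R$ and $\tau\mapsto v$. This makes $Z$ a closed subscheme of $Y_T$, finite over $T$. Since $\Lambda$ is \'etale over $A(u)$, it is locally defined by the $d+1$ equations $u_i\otimes1=1\otimes u_i$ and $v=\tau$. So $Z$ is a test, and $\langle\xi,Z\rangle$ is the divisor of $\chi_{u,v}(\xi)$. It is zero by (\ref{test.lem}). The numerator and the denominator of $\chi_{u,v}(\xi)$ are monic and vanish only at the closed point of $T$, hence they are equal. \qed
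\medskip

We have $\hat R_k=K[[y]]$. The complex $\HH(\Omega^\bullet)$ is the direct sum of the spaces
$$
y^{-\alpha}\,\Omega^\bullet_{K/k}\wedge\textstyle\bigwedge_{j\in J}\dlog y_j,
$$
where $J\subset\{1,\dots,c\}$, $\alpha\in{\mathbb N}^c$, and $\alpha_j>0$ for $j\notin J$. Give such a space weight $\sum\alpha_j$. Then $\dd$ preserves weights, and weight 0 forces $J=\{1,\dots,c\}$. The projection to weight 0 is the residue
$$
\res_u:\HH(\Omega^i)\to\Omega^{i-c}_{K/k}.
$$
It commutes with $\dd$ and is $\Omega^\bullet_{K/k}$-linear. Write $\dd u:=\bigwedge\dd u_i$ and $\dlog u:=\bigwedge\dlog u_i$.

By (\ref{coh.say}.2), $\chi_{u,v}\circ\rho$ factors through $\HH(\bar\KK_A)$. In particular, so does the determinant of a unit $v$.
\medskip

{\it Claim \ref{char.say}.2.} For $\beta\in\HH(\Omega^{c-1})$ and $v\in R^*$ we have
$$
\det\nolimits_\Lambda\bigl(v\mid\iota(\beta)\bigr)=1-\epsilon\res_u(\dlog u\wedge\dlog v\wedge\beta)/\dlog u.
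$$

Proof. We may assume that $\beta$ is as in (\ref{gen.lem}). Lift $h$ and the $f_i$ to $R$. Then $\iota(\beta)=[\{f_1+\epsilon h,f_2,\dots,f_c\}]-[\{f_1,\dots,f_c\}]$. By (\ref{coh.say}.1), it is enough to show that the logarithmic derivative at $s=0$ of the norm of $v$ on $(f_1+sh=f_2=\cdots=f_c=0)$ is the Grothendieck residue, relative to $\Lambda$,
$$
-\res\bigl[h\dlog v\wedge\dd f_2\wedge\cdots\wedge\dd f_c/(f_1\cdots f_c)\bigr].
$$
If $(f_1=\cdots=f_c=0)$ is \'etale over the base, this is Cramer's rule. In general replace $f_i$ by $f_i+t_{i0}+\sum t_{ij}y_j$. We get a finite, flat scheme over $\Lambda[[t]]$ that is \'etale over a schematically dense open set. Both sides commute with base change, so they agree. \qed
\end{say}

\begin{lem}\label{res.lem}
Let $\beta\in\HH(\Omega^{c-1})$. If $\res_u(\dlog u\wedge\dlog v\wedge\beta)=0$ for all $u$ and all units $v$, then $\beta$ comes from $\HH({\mathcal B})$.
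\end{lem}

Proof. First we show that $\beta$ is closed. Take any $v\in R_k$ and write $v=v_0+v_1$, where $v_0\in K$ and $v_1\in(y)$. Set $\gamma:=\dd u\wedge\dd v\wedge\beta$. The assumption for the units $\lambda-v$, $\lambda\in k$, says that the finite sum $\sum_j\res_u(v_1^j\gamma)(\lambda-v_0)^{-j-1}$ vanishes for infinitely many $\lambda$. Hence $\res_u\gamma=0$.

Next, $\res_u(v\,\dd u\wedge\beta)=0$ since $\HH(\Omega^{c-1})$ has no part of weight 0. Applying $\dd$, we get that $\res_u(v\,\dd u\wedge\dd\beta)=0$ for every $v$. So $\dd u\wedge\dd\beta=0$ by local duality. General linear functions on an affine chart are allowed as $u$, so the forms $\dd u$ generate $\Omega^d$. Thus $\dd\beta=0$.

All weights of $\beta$ are positive. In characteristic 0, contraction with the Euler field $\sum y_j\partial/\partial y_j$ shows that $\beta$ is exact, and we are done.

In characteristic $p$ we use the inverse Cartier operator
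$$
C^{-1}:\Omega^i\to\Omega^i/\dd\Omega^{i-1},\qquad
h\textstyle\bigwedge\dlog x_j\mapsto h^p\bigwedge\dlog x_j.
$$
It is an isomorphism onto closed forms modulo exact ones. The same holds for $\HH(\Omega^\bullet)$, since the modules of forms, of closed forms and of exact forms are free over $R_k^p$, and $\HH$ is exact on free modules. So $\beta=C^{-1}\beta_1$ modulo exact classes, for a unique $\beta_1$.

The operator $C^{-1}$ commutes with $\res_u$ and with multiplication by logarithmic forms, and it is injective on $\Omega^d_{K/k}$. So $\beta_1$ again satisfies our assumption. Since $C^{-1}$ multiplies weights by $p$, induction on the largest weight (for one fixed $u$) shows that $\beta_1$ comes from $\HH({\mathcal B})$. Finally $C^{-1}$ maps ${\mathcal B}$ to ${\mathcal B}/\dd\Omega^{c-2}$, so $\beta$ also comes from $\HH({\mathcal B})$. \qed

\begin{say}[Proof of (\ref{null.prop})]
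Write $\xi=\rho(x)$ using (\ref{coh.say}.1). By (\ref{char.say}.1) and (\ref{coh.say}.2), it is enough to show that an element $\bar x\in\HH(\bar\KK_A)$ is zero if all its $\chi_{u,v}$ equal 1.

We use induction on the length of $A$. If $A=k$, then $\HH(\KK_k)\cong{\mathbb Z}$ is detected by the degree of $\chi_{u,v}$. Otherwise take $\epsilon$ as in (\ref{exact.lem}). By induction $\bar x$ vanishes modulo $\epsilon$, so $\bar x=\iota(\beta)$ for some $\beta\in\HH(\Omega^{c-1})$. By (\ref{char.say}.2) and (\ref{res.lem}), $\beta$ comes from $\HH({\mathcal B})$. Thus $\bar x=0$. \qed
\end{say}

\section{From classes to flat subschemes}\label{flat.sec}

In this section $B$ is a local Artin ring with infinite residue field $k$, and $\p:=\p^N_B$.

\begin{lem}\label{koszul.lem}
Let $E$ be a perfect complex on $\p$ whose support has dimension $\leq d$. Assume that ${\mathcal H}^i(E)=0$ for $i>b$, and that ${\mathcal H}^b(E)$ has small support. Then there is a flat complete intersection $W$ of codimension $c+1$, and a map $\o_W(-m)^r[-b]\to E$ that is surjective on ${\mathcal H}^b$.
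\end{lem}

Proof. Choose a form $g$ that vanishes on $\supp{\mathcal H}^b(E)$, such that $V:=\supp E\cap(g=0)$ is small. Since $(g\neq0)$ is affine, $H^b(\p\setminus V,E(m))=0$. So every class in $H^b(\p,E(m))$ comes from $H^b_V(\p,E(m))$. For $m\gg1$, finitely many such classes generate ${\mathcal H}^b(E)(m)$.

Choose forms $g_0,\dots,g_c$ that vanish on $V$ and give a regular sequence over $k$. Set $W_j:=(g_0^j=\cdots=g_c^j=0)$. Our classes come from
$$
H^b_{W_1}\bigl(\p,E(m)\bigr)=\varinjlim_j\operatorname{Ext}^b\bigl(\o_{W_j},E(m)\bigr),
$$
so $W=W_j$ works for $j\gg1$. \qed

\begin{prop}\label{class.flat.prop}
Let $D\subset X_B$ be a relative Mumford divisor. If $[D]=\sum n_i[Y_i]$ holds in $\oplus G_\eta$, where the $Y_i\subset\p$ are flat of dimension $d$, then $D$ is H-flat.
\end{prop}

Proof. We construct a perfect complex, then a flat sheaf, and then a flat subscheme. Each of them agrees with $\o_D$ outside a small set.
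\medskip

{\it Step 1.} Set $Y_0:=D\cup\bigcup Y_i$, and let $U$ run through the complements of the small subsets of $Y_0$. By excision and continuity \cite[7.1--7.2]{TT90},
$$
\varinjlim_UK_0(U\mbox{ on }Y_0\cap U)=\oplus_\eta G_\eta,
$$
where the sum is over the $d$-dimensional points of $Y_0$. So, for some $U$, the sheaf $\o_D|_U$ is perfect and its class comes from $K_0(\p\mbox{ on }Y_0)$. By Thomason's theorem \cite[5.2.2]{TT90}, this implies that $\o_D|_U$ extends to a perfect complex $E$ on $\p$, supported on $Y_0$.
\medskip

{\it Step 2.} Taking cones of the maps in (\ref{koszul.lem}), we remove the cohomology of $E$ in positive degrees, starting at the top. This changes $E$ only along small sets.

Outside a small set $D$ is a local complete intersection, so there the dual $E^\vee$ is concentrated in degree $c$. If the top cohomology of $E^\vee$ is in degree $b\geq c+2$, we remove it in the same way. Since $\o_W^\vee$ is a twist of $\o_W[-c-1]$, this replaces $E$ by an extension of $E$ by twists of $\o_W[b-c-2]$. So $E$ still has no cohomology in positive degrees.

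At the end $E^\vee$ has no cohomology in degrees $>c+1$. Thus $E$ is locally a complex of free modules in degrees $[-c-1,0]$. The same holds for $E\otimes^{\mathbf L}k$, whose negative cohomology is supported in codimension $\geq c+1$. By the acyclicity lemma of Peskine--Szpiro, this negative cohomology vanishes. Therefore $E$ is a $B$-flat sheaf.
\medskip

{\it Step 3.} Let $X'$ be defined by $c-1$ general forms of large degree that annihilate $E$. It is a flat complete intersection of dimension $d+1$. At the generic points of $D$, the annihilator of $E$ is the ideal of $D$, which contains the ideal of the smooth scheme $X$. So $X'$ is smooth at these points, and $D$ is a relative Mumford divisor on $X'$. Choose an exact sequence
$$
0\to{\mathcal S}\to\o_{X'}(-m)^r\to E\to0.
$$
Then ${\mathcal S}$ is flat and ${\mathcal S}_k\subset\o_{X'_k}(-m)^r$. Outside a small set, ${\mathcal S}$ is locally free of rank $r$.

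For $m'\gg1$, take $r-1$ general sections of ${\mathcal S}(m')$. They are linearly independent outside a subset of codimension 2 in $X'$, that is, outside a small set. So $\o_{X'}(-m')^{r-1}\to{\mathcal S}$ is injective over $k$, and its cokernel ${\mathcal L}$ is flat. The sheaf ${\mathcal L}_k$ is invertible in codimension $\leq1$. At the other points ${\mathcal S}_k$ has depth $\geq1$ and $\o_{X'_k}$ has depth $\geq2$, so ${\mathcal L}_k$ has depth $\geq1$. Hence ${\mathcal L}_k$ has no embedded points.

Wedging with our $r-1$ sections gives a map ${\mathcal L}\to\o_{X'}(l)$, where $l=(r-1)m'-rm$. Outside a small set its image is the twisted Fitting ideal of $E$, which is $\o_{X'}(-D)(l)$. So over $k$ the map is generically injective, hence injective. Its cokernel is therefore flat. This cokernel is $\o_Y(l)$, for a subscheme $Y\subset X'$ that agrees with $D$ outside a small set. \qed

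\section{Proofs of the main theorems}\label{main.sec}

\begin{lem}\label{agree.lem}
Let $D\subset X_T$ be K-flat, $Y\subset\p^N_T$ flat, and $T'\to T$ schematically dominant. If $D_{T'}$ and $Y_{T'}$ agree outside a small set, then so do $D$ and $Y$.
\end{lem}

Proof. Let $U$ be the complement of a small set, such that $D\cap U$ is flat with CM fibers of pure dimension $d$. The complement of any small set is schematically dense in $(D\cap U)_{T'}$, so $(D\cap U)_{T'}\subset Y_{T'}$. By flatness $(D\cap U)_{T'}\to D\cap U$ is schematically dominant, hence $D\cap U\subset Y$.

The kernel of $\o_{Y\cap U}\to\o_{D\cap U}$ commutes with base change. The Hilbert polynomial of $Y_t$ and the degree of $D_t$ are locally constant, and the image of $T'$ is dense. So $Y_t$ and $D_t$ have the same $d$-cycle for every $t$. Thus the support of the kernel, together with the complement of $U$, is small. \qed

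\begin{say}[Proof of (\ref{flat.thm})]
The implication (2) $\Rightarrow$ (1) follows from (\ref{known}.3--4).

Let $D$ be K-flat over a local Artin ring $(A,k)$, and assume first that $k$ is algebraically closed. By (\ref{ci.thm}) there is a null class $\xi=[D]-\sum n_i[Y_i]$. At its generic points $D$ is a complete intersection, so (\ref{null.prop}) applies to each of the finitely many components of $\xi$. Hence $\xi_B=0$ for some admissible $B$, and $D_B$ is H-flat by (\ref{class.flat.prop}).

For arbitrary $k$, choose a local Artin ring $\bar A$ with residue field $\bar k$, that is a filtered union of finite, free, local $A$-algebras $A_i$ and is flat over each of them. The admissible $\bar A$-algebra, its splitting (or basis) and the flat subscheme are all defined over some $A_i$. By (\ref{agree.lem}) this gives the required $B$.

Now let $T$ be arbitrary. For each associated point $t\in T$, choose $j$ such that $H^0_{\m_t}(\o_t)$ injects into $A_t:=\o_t/\m_t^j$. Then $\amalg\spec A_t\to T$ is schematically dominant. Take $A_t\subset B_t$ as above. The flat subschemes over the $B_t$ give a morphism
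$$
\amalg_t\spec B_t\to\operatorname{Hilb}(\p^N_T/T).
$$
Its scheme-theoretic image $T'$ is projective and schematically dominant over $T$. By (\ref{agree.lem}), the universal subscheme agrees with $D_{T'}$ outside a small set. \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm})]
Let $D$ be the divisor over $T$. Call $T_1\to T$ {\it flattening} if $D_{T_1}$ is H-flat. Any scheme over a flattening one is flattening. We are given compatible morphisms $\phi(T_1):T_1\to M$ for all flattening $T_1$.

Take $T'\to T$ as in (\ref{flat.thm}.2). It is closed and surjective. Using $T'\times_TT'$ and $T_1\times_TT'$, we see that, as continuous maps, all the $\phi(T_1)$ factor through a unique map $|T|\to|M|$. So we may assume that $M$ and $T=\spec A$ are affine, and then that $M={\mathbb A}^1$. We need to show that the functions $\phi(T_1)$ come from an element of $A$. It is unique since $T'$ is schematically dominant.

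If $A$ is local Artin, take $B$ as in (\ref{flat.thm}). Since $A\to B$ splits, $A$ is the equalizer of $B\rightrightarrows B\otimes_AB$. Thus $a:=\phi(\spec B)$ lies in $A$. For flattening $T_1$, the map $\o_{T_1}\to\o_{T_1}\otimes_AB$ is injective, so $\phi(T_1)=a$.

In general, $A':=H^0(T',\o_{T'})$ is a finite extension of $A$. For a prime ${\mathfrak p}\subset A$, the Artin case gives compatible elements of the rings $A_{\mathfrak p}/{\mathfrak p}^j$, hence an element $a_{\mathfrak p}\in\hat A_{\mathfrak p}$. By the theorem on formal functions, $\phi(T')=a_{\mathfrak p}$ in $A'\otimes\hat A_{\mathfrak p}$. So the class of $\phi(T')$ in $A'/A$ vanishes in every completion. Therefore $\phi(T')=a\in A$, and $a=a_{\mathfrak p}$ for every ${\mathfrak p}$.

If $T_1$ is flattening, each Artin quotient of each of its local rings is an algebra over some $A_{\mathfrak p}/{\mathfrak p}^j$. So $\phi(T_1)-a$ vanishes in all of them, and $\phi(T_1)=a$.

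For the last assertion, let $M$ represent a functor of relative Mumford divisors that contains the H-flat ones, and let $D$ be K-flat over $T$. The first part gives a morphism $T\to M$, that is, a divisor $D'\in M(T)$ such that $D'_{T'}=D_{T'}$. Outside a small set both $D$ and $D'$ are flat, and $T'$ is schematically dominant. So $D=D'$. \qed
\end{say}

\begin{say}[Proof of (\ref{unique.cor})]
Let $D\subset X_T$ be H-flat, with $Y$ as in (\ref{H.defn}). By (1), being good is \'etale local on $T$. \'Etale locally, $N-n$ general forms of large degree that vanish on $Y$ define a flat complete intersection $X'\supset Y$. As in Step 3 of (\ref{class.flat.prop}), $D$ is a relative Mumford divisor on $X'$. It is good on $X'$ by (2), hence on $X$ by (3).

Now (\ref{main.thm}) shows that all K-flat divisors are good. Conversely, (1), (4) and (5) imply that good divisors satisfy the definition of K-flatness. \qed
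\end{say}

\section{The base change is necessary}\label{ex.sec}

In characteristic 0 we used extensions that kill differentials. This cannot be avoided.

\begin{prop}\label{example}
Let $k$ be algebraically closed of characteristic 0. There is a flat surface $X\subset\p^3_{k[\epsilon]}$ and a K-flat divisor $D\subset X$ with the following property. If $B$ is a finite, local $k[\epsilon]$-algebra and $D_B$ is H-flat, then $\dd\epsilon=0$ in $\Omega_{B/k}$. In particular, $B$ is not flat over $k[\epsilon]$.
\end{prop}

Proof. Let $o\in{\mathbb A}^3$ be the origin. Consider the lines $(a_1t,a_2t,a_3t)$, and the conics obtained by replacing one of the three $t$'s by $t^2$, where all $a_i\neq0$. A normal vector field $\nu$ along such a curve $C$, with a pole only at $o$, defines a continuous functional on formal 2-forms at $o$:
$$
\theta\mapsto\res_o\bigl(\theta(\nu,\cdot)|_C\bigr).
$$
Every polar part occurs for some $\nu$, since the normal bundle has no $H^1$. If $\theta$ is killed by all these functionals, then its contraction with the Euler fields of weights $(1,1,1)$, $(2,1,1)$ and $(1,2,1)$ is zero, so $\theta=0$. Hence the functionals span the continuous dual. Choose distinct curves $C_i$ with fields $\nu_i$ whose functionals add up to
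$$
\lambda(\theta):=\bigl(\dd\theta/\dd x_1\wedge\dd x_2\wedge\dd x_3\bigr)(o).
$$
Let $D$ be the closure of the first order deformation of the smooth part of $\cup C_i$ given by the $\nu_i$. Let $X\supset D$ be a general surface of large degree.

By \cite[2.5]{Kol19}, K-flatness can be checked on those finite morphisms $\pi:X\to\p^2_{k[\epsilon]}$ that embed $D$ generically. The image is locally $f+\epsilon h=0$, where $h$ is a rational function on the reduced curve $f(u,v)=0$. By duality on this curve, $h$ is regular at a point iff the residues of $gh\,\dd u/f_v$ at its branches add up to zero for every regular $g$. Up to sign, this sum is $\lambda\bigl(\pi^*(g\,\dd u\wedge\dd v)\bigr)$ at $\pi(o)$, and it is zero elsewhere. Since $\lambda$ kills closed forms, $D$ is K-flat.

Let now $Y\subset\p^3_B$ be flat and agree with $D_B$ outside a finite set. Then $\o_Y$ is perfect, so its Atiyah class gives a local Chern class in $H^2_Y\bigl(\Omega^2_{\p^3_B/k}\bigr)$. Where $Y=(F_1=F_2=0)$, this class is $\pm[\dlog F_1\wedge\dlog F_2]$; see \cite{ALJ89}. At the generic point of $C_i$ write $F_j=f_j+\epsilon h_j$. Since $\epsilon\,\dd\epsilon=0$, the component of the class in $\Omega_{B/k}\otimes\Omega^1_{\p^3}$ is
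$$
\pm\,\dd\epsilon\otimes\bigl[(h_1\dd f_2-h_2\dd f_1)/(f_1f_2)\bigr].
$$
The sum of the boundaries of these classes in $\Omega_{B/k}\otimes H^3_o(\Omega^1_{\p^3})$ is $\pm\dd\epsilon\otimes\lambda$, under the duality between $H^3_o(\Omega^1)$ and formal 2-forms. It vanishes because the Chern class is defined across $o$. Thus $\dd\epsilon=0$.

If $B$ were free over $k[\epsilon]$, let $M_b$ denote the matrix of multiplication by $b$. Then $b\,\dd b'\mapsto\operatorname{tr}(M_b\,\dd M_{b'})$ would define a map $\Omega_{B/k}\to\Omega_{k[\epsilon]/k}$ that sends $\dd\epsilon$ to $(\operatorname{rank}B)\,\dd\epsilon\neq0$. \qed

\end{document}
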